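\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mtheorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{A short construction of minimal flows on noncompact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{37E35; 37E05; 37C10.}
\keywords{Minimal flow, Nonorientable surface, Interval exchange with flips, Suspension}

\begin{document}

\begin{abstract}
Esp\'in Buend\'ia, Peralta-Salas and Soler L\'opez determined which noncompact surfaces of finite genus carry a flow with every orbit dense. We give a short, elementary proof of their existence theorem. A single formula attaches an exchange of intervals to each weighted graph, and a first return computation shows that suitable weights make it minimal. Paths yield the orientable surfaces, and triangles with a tail yield the nonorientable ones. A double cover then gives a nonorientable example of infinite genus.
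\end{abstract}

\maketitle

\section{Introduction}

A vector field is \emph{minimal} when each of its orbits is dense. Among closed surfaces only the torus has such a field, but noncompact examples abound. Gutierrez~\cite{Gu} found a nonorientable one of genus $4$ in 1978, and Beni\`ere~\cite{Be} settled the orientable case in 1998. Esp\'in Buend\'ia, Peralta-Salas and Soler L\'opez~\cite{EPS} completed the list for finite genus. The purpose of this paper is to give a simpler proof of their main theorem.

Our surfaces are connected, second countable and without boundary. An \emph{area form} is a positive density, that is, a nowhere vanishing $2$-form defined locally up to sign; this is how the term must be read on a nonorientable surface. As in~\cite{EPS}, an area form $\theta$ is \emph{complete} if it gives infinite area to every end, and a vector field $X$ is \emph{area preserving} if $\mathcal L_X\theta=0$ for some complete area form $\theta$.

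\begin{mtheorem}[\cite{EPS}]\label{T:finite}
Suppose that a noncompact surface $S$ has finite genus $g$, where $g\geq1$ if $S$ is orientable and $g\geq4$ if it is not. Then $S$ carries a complete real analytic vector field that is minimal and area preserving.
\end{mtheorem}

Both bounds on $g$ are sharp, see~\cite{EPS}. The difficulty lies in the nonorientable case. There one needs minimal interval exchanges with flips, and a generic choice of lengths produces periodic points~\cite{No}. The proof in~\cite{EPS} takes these exchanges from a separate paper of Linero Bas and Soler L\'opez~\cite{LS}, who obtain them from cycles in Rauzy graphs of signed permutations. Here that input is replaced by formula~\eqref{E:T} and the few lines of Lemmas~\ref{L:return} and~\ref{L:nofinite}. Like~\cite{LS}, we use a Perron eigenvector to get a self-induced map. The gain is that our induction step never changes the combinatorics, so there is no cycle to find, and one computation covers every genus and both orientability classes.

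The construction is modelled on Penner's construction of pseudo-Anosov maps~\cite{Pe}: our matrices $A_i$ are the ones he attaches to Dehn twists. The closest earlier work is that of Liechti and Strenner. In~\cite{LS1} they fill nonorientable surfaces with curves that intersect in the pattern of an odd cycle, possibly with one extra vertex; in genus $4$ and $5$ their graphs are ours. Pseudo-Anosov maps with one singularity and an orientable invariant foliation are known in every nonorientable genus $g\geq4$, see~\cite{St,LS2}, which build on~\cite{AY}. So the once-punctured case of Theorem~\ref{T:finite} can also be extracted from those examples and Thurston's theory. What we add is a choice of coordinates in which a twist becomes a first return identity. As a result, Penner's theorem, train tracks and measured foliations are not needed.

To obtain an arbitrary space of ends we follow~\cite{Be,EPS} and delete a set that meets each orbit at most once. An explicit set of Liouville numbers takes the place of their rationally independent Cantor set.

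The second theorem of~\cite{EPS} is proved there with an exchange of infinitely many intervals. We deduce it from Theorem~\ref{T:finite} by passing to a double cover.

\begin{mtheorem}[\cite{EPS}]\label{T:infinite}
Some nonorientable surface of infinite genus carries a complete real analytic vector field that is minimal and area preserving.
\end{mtheorem}

Section~\ref{S:prelim} lists the classical facts that we quote and derives two lemmas from them. Section~\ref{S:iet} defines the exchanges and proves their minimality. They are suspended in Section~\ref{S:susp}, and Section~\ref{S:proofs} contains the proofs of both theorems.

\section{Preliminary results: ends and time changes}\label{S:prelim}

Besides elementary topology of surfaces, we use the following facts.

\begin{enumerate}
\item[(F1)] (Ker\'ekj\'art\'o, Richards~\cite{Ri}.) A noncompact surface of finite genus is homeomorphic to $M\setminus E$, where $M$ is the closed surface of the same genus and orientability class, and $E\subset M$ is nonempty, compact and totally disconnected. If $E'\subset M$ is homeomorphic to $E$, then $M\setminus E'$ is homeomorphic to $M\setminus E$.
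\item[(F2)] (See~\cite{Mu} and~\cite[Chapter~2, Theorem~5.1]{Hi}.) Homeomorphic analytic surfaces are analytically diffeomorphic. Every continuous function on an analytic surface is everywhere smaller than some analytic function.
\item[(F3)] (Perron--Frobenius.) A nonnegative square matrix with a positive power has a positive eigenvector, whose eigenvalue is simple.
\item[(F4)] (Liouville.) If $\xi\in\R$ is algebraic, there are $c,d>0$ such that $|\xi-p/q|\geq cq^{-d}$ for every fraction $p/q\neq\xi$ with $q\geq1$.
\end{enumerate}

The use of lacunary series in the next lemma goes back to von Neumann~\cite{vN}.

\begin{lemma}\label{L:ends}
Every nonempty, compact, totally disconnected metric space $E$ is homeomorphic to a set $K\subset[0,1)$ such that $0\in K$, and $x+y$ and $x-y$ are transcendental for all distinct $x,y\in K$.
\end{lemma}

\begin{proof}
Fix $e_0\in E$ and a sequence $E_1,E_2,\dots$ of clopen sets that separates the points of $E$. By taking complements and repeating terms, arrange that no $E_k$ contains $e_0$ and that each term occurs infinitely often. The function
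\[
\varphi(e)=\sum_{k\geq1}\mathbf 1_{E_k}(e)\,10^{-k!}
\]
is continuous and vanishes at $e_0$. If $e\neq e'$, then $\xi=\varphi(e)\pm\varphi(e')$ has the form $\sum d_k10^{-k!}$ with integers $|d_k|\leq2$, infinitely many of them nonzero. The $k$th partial sum is a fraction $p/q$ with $q=10^{k!}$. The first nonzero term of the remainder outweighs all later ones together, so $0<|\xi-p/q|<3q^{-k-1}$. By (F4), $\xi$ is transcendental. In particular $\varphi$ is injective, and we take $K=\varphi(E)$.
\end{proof}

\begin{lemma}\label{L:time}
Let $Y$ be an analytic vector field on a surface $S$ that preserves an analytic area form $\theta$. Then some complete, area preserving analytic vector field has the same orbits as $Y$.
\end{lemma}

\begin{proof}
Take a smooth proper function $\rho:S\to[0,\infty)$ and a locally finite cover of $S$ by closed disks $D_k$. By (F2) there is an analytic function $f>|Y\rho|$ with $f>1/\theta(D_k)$ on each $D_k$. The field $X=Y/f$ is complete because $|X\rho|<1$. It preserves $f\theta$ because, locally, $\mathcal L_X(f\theta)=d(\iota_Y\theta)=0$. Every neighbourhood of an end contains infinitely many pairwise disjoint disks $D_k$, each of $f\theta$-area greater than $1$. Hence $f\theta$ is complete.
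\end{proof}

\section{Interval exchange transformations over a graph}\label{S:iet}

\subsection{Definitions}

Let $G$ be a connected simple graph with vertices $1,\dots,n$, where $n\geq2$. Write $i\sim j$ for adjacency. Fix a cyclic order on the neighbours of each vertex; a sole neighbour follows itself.

Let $w\in(0,\infty)^n$. To each edge $ij$ we attach an open interval $J_{ij}=J_{ji}$ of length $w_i+w_j$. Each of its points has two names,
\[
[i,j,u]=[j,i,-u],\qquad -w_j<u<w_i ,
\]
and $[i,j,0]$ is called its \emph{origin}. Let $I_w$ be the disjoint union of these intervals. A point other than an origin has exactly one name with $u>0$, and we put
\begin{equation}\label{E:T}
T_w[i,j,u]=[i,k,u-w_k]\qquad(0<u<w_i),
\end{equation}
where $k$ is the neighbour of $i$ that follows $j$. At the origins $T_w$ is undefined.

Exactly two half-intervals are mapped into $J_{ik}$. Their images consist of the points $[i,k,v]$ with $-w_k<v<w_i-w_k$ and with $w_i-w_k<v<w_i$, respectively. Thus $T_w$ is an injective local isometry, and its image omits only the points $[i,k,w_i-w_k]$.

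The \emph{forward orbit} of $z$ consists of those points $T_w^r z$, $r\geq0$, that are defined. The \emph{backward orbit} is defined likewise with $r\leq0$, and the \emph{orbit} is the union of the two.

\subsection{Minimal exchanges}

Let $A_i:\R^n\to\R^n$ be the linear map that replaces $w_i$ by $w_i+\sum_{j\sim i}w_j$ and keeps the other coordinates. Identifying points with the same name, we have $I_w\subset I_{A_iw}$. When $G$ is a single edge, $T_w$ is a rotation and the next lemma is one step of Euclid's algorithm.

\begin{lemma}\label{L:return}
Let $w'=A_iw$. Every forward orbit of $T_{w'}$ meets $I_w$, and the first return map of $T_{w'}$ to $I_w$ is $T_w$.
\end{lemma}

\begin{proof}
Put $s=\sum_{j\sim i}w_j$. The points of $I_{w'}\setminus I_w$ are the $[i,j,u]$ with $w_i\leq u<w_i+s$. On them $T_{w'}$ keeps the first symbol and lowers $u$ by at least $\min_k w_k$. This proves the first claim.

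Now let $z=[j,l,u]\in I_w$ with $0<u<w_j$. By~\eqref{E:T}, $T_{w'}z=T_wz$ unless the neighbour of $j$ that follows $l$ is $i$. In that case
\[
T_{w'}z=[j,i,u-w_i-s]=[i,j,w_i+s-u].
\]
The next iterates subtract the weights of the neighbours of $i$ one at a time, in cyclic order, ending with $w_j$. Before the last subtraction the coordinate is at least $w_i+w_j-u>w_i$, so the point is outside $I_w$. After it the point is
\[
[i,j,w_i-u]=[j,i,u-w_i]=T_wz.\qedhere
\]
\end{proof}

We now choose the weights. The integer matrix $A=A_n\cdots A_1$ is, entry by entry, at least the identity plus the adjacency matrix of $G$. So it has a positive power, and (F3) gives a positive vector $w$ with
\[
Aw=\lambda w,\qquad \lambda>1,\qquad w_1=1 .
\]
Since $\lambda$ is simple, the $w_i$ lie in $\Q(\lambda)$ and are algebraic. We fix this $w$ for the rest of the paper and write $I=I_w$ and $T=T_w$.

\begin{lemma}\label{L:nofinite}
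The map $T$ has no finite orbit.
\end{lemma}

\begin{proof}
The contraction $h[i,j,u]=[i,j,u/\lambda]$ maps $I$ onto $I_{w/\lambda}$ and conjugates $T$ to $T_{w/\lambda}$. As $w=A(w/\lambda)$, we may apply Lemma~\ref{L:return} $n$ times. It shows that every orbit $O$ of $T$ meets $h(I)$, and that $O\cap h(I)$ is an orbit of $T_{w/\lambda}$. Hence $h^{-1}(O\cap h(I))$ is again an orbit of $T$.

Suppose that $O$ is a finite orbit with the fewest possible points. Then $O\subset h(I)$, and $h^{-1}(O)$ is another such orbit. By induction $O\subset h^r(I)$ for all $r\geq1$, so $O$ consists of origins.

Let $[i,j,0]\in O$, with $i<j$. When $A_j$ acts in the computation of $Aw$, the $i$th coordinate already has its final value $\lambda w_i$. Therefore $\lambda w_j>\lambda w_i$. Thus $w_i-w_j\neq0$, and $[i,j,0]$ has a preimage under $T$. This preimage belongs to $O$ and is not an origin, a contradiction.
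\end{proof}

Minimality now follows by the classical argument of Keane~\cite{Ke} (see also \cite[Section~14.5]{KH}). We give it in full because our setting is slightly different.

\begin{proposition}\label{P:minimal}
Every infinite forward or backward orbit of $T$ is dense in $I$.
\end{proposition}

\begin{proof}
Let $U$ be an open interval with both endpoints in $I$. For each origin, and each endpoint of $U$, delete from $U$ the first point of its backward orbit that lies in $U$, if there is one. Let $V$ be one of the finitely many intervals that remain. Until they return to $U$, the images of $V$ contain no origin, so they are intervals of equal length, and they are disjoint by injectivity. Hence there is a first $r(V)\geq1$ for which $T^{r(V)}V$ meets $U$. This interval contains no endpoint of $U$, so it lies in $U$.

Let $W$ be the union of the intervals $T^rV$, over all $V$ and $0\leq r<r(V)$. Then $T(W)\subset W\cup U$, the set $U\setminus W$ is finite, and $T$ preserves length. So $W$ and $T(W)$ differ by a finite set. The finitely many points of $I$ where the two one-sided limits of $\mathbf 1_W$ differ therefore form a union of orbits. By Lemma~\ref{L:nofinite} there are none. Thus $W$ contains, up to a finite set, every $J_{ij}$ that it meets. By~\eqref{E:T}, if it meets $J_{ij}$ then it meets the intervals of all edges at $i$ and at $j$. As $G$ is connected, $I\setminus W$ is finite.

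An infinite forward or backward orbit must then meet $W$. Every point of $W$ visits $U$ both in forward and in backward time, so the orbit meets $U$.
\end{proof}

\section{Building vector fields from the exchanges}\label{S:susp}

\subsection{The suspended surface}\label{SS:surface}

Let $R_{ij}=R_{ji}$ be the rectangle $J_{ij}\times[0,1]$ with the two points $([i,j,0],1)$ and $([i,j,w_i-w_j],0)$ removed. Recall that $J_{ij}$ is open, so $R_{ij}$ is a disk whose boundary consists of four open arcs, two on top and two at the bottom. The rule $(z,1)\equiv(Tz,0)$ glues all these arcs in pairs. The result is a surface $\Sigma$.

Fix a vertex $i$, and draw each $R_{ij}$, $j\sim i$, with the coordinate $u$ of $[i,j,u]$ increasing to the right. By~\eqref{E:T}, the upper right arc of each of these rectangles is glued by a translation to the lower left arc of the next. In each rectangle, join the midpoints of the lower left and upper right arcs by a segment. These segments form a circle $c_i$, and the drawings orient a neighbourhood of it. Exchanging $i$ and $j$ reflects the drawing of $R_{ij}$. Hence:

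\begin{itemize}
\item[$(*)$] If $i\sim j$, then $c_j$ crosses $c_i$ exactly once, from right to left in the drawing for $i$, and the orientations attached to $c_i$ and $c_j$ are opposite at the crossing. Circles of distinct nonadjacent vertices are disjoint.
\end{itemize}

Let $m$ be the number of edges of $G$. The union $\Theta=c_1\cup\dots\cup c_n$ is a connected graph with $m$ vertices and $2m$ edges. Each $R_{ij}$ is a thickening of the cross $\Theta\cap R_{ij}$, so $\Sigma$ is homeomorphic to an open regular neighbourhood of $\Theta$. Consequently $\Sigma$ is a closed surface $M$ with a finite nonempty set of punctures, and
\begin{equation}\label{E:euler}
\chi(\Sigma)=-m,\qquad \dim H_1(\Sigma;\Z/2)=m+1 .
\end{equation}

\subsection{The suspended vector field}\label{SS:field}

Let $t$ be the height in the rectangles. The coordinates $(u,t)$, continued across the glued arcs, form an atlas whose transition maps are locally $(u,t)\mapsto(\pm u+a,t+b)$. So $\Sigma$ is an analytic surface, and $Y=\partial/\partial t$ is an analytic vector field preserving the analytic area form $\theta=|du\wedge dt|$.

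Every orbit of $Y$ passes through some point $(z,1/2)$, and it meets $I\times\{1/2\}$ exactly along the $T$-orbit of $z$. By Proposition~\ref{P:minimal}, the positive (negative) semiorbit of $(z,1/2)$ is dense in $\Sigma$ whenever the forward (backward) orbit of $z$ is infinite. By Lemma~\ref{L:nofinite} at least one of the two is infinite. Hence $Y$ is minimal.

\section{Proofs of Theorems~\ref{T:finite} and~\ref{T:infinite}}\label{S:proofs}

\subsection{Computation of the genus}

We use two families of graphs.

\begin{enumerate}
\item[(a)] For $g\geq1$, let $G$ be the path $1,2,\dots,n$ with $n=2g$.
\item[(b)] For $g\geq4$, let $G$ be the path $1,2,\dots,n$ with $n=g-1$, together with the edge $13$. Order the neighbours of the vertex $3$ so that $1$ follows $2$.
\end{enumerate}

\begin{lemma}\label{L:genus}
In both cases $\Sigma$ has exactly one puncture and $M$ has genus $g$. The surface $M$ is orientable in case \textup{(a)} and nonorientable in case \textup{(b)}.
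\end{lemma}

\begin{proof}
Homology and intersection numbers are taken modulo $2$. The circles $c_i$ preserve orientation. They are independent in homology, because no two share an edge of $\Theta$. Let $\beta$ be a small circle around a puncture, disjoint from $\Theta$. We show that its class is zero.

In case (a), $m=n-1$, so the $c_i$ form a basis by~\eqref{E:euler}. In particular $\Sigma$ is orientable. Write $\beta=\sum a_ic_i$ and set $a_0=a_{n+1}=0$. The equations $\beta\cdot c_i=0$ read $a_{i-1}=a_{i+1}$ for $1\leq i\leq n$. Since $n$ is even, all the $a_i$ vanish.

In case (b), $m=n$. Let $\gamma$ be the circle that starts at $c_3\cap c_1$ and, always moving upwards, follows $c_1$ to $c_1\cap c_2$, then $c_2$ to $c_2\cap c_3$, and then $c_3$ back to the start. By the choice of cyclic order, $\gamma$ misses $c_i$ for $i\geq4$. For $i\leq3$, property $(*)$ shows that $\gamma$ joins $c_i$ from the right and leaves it to the left, so $\gamma\cdot c_i=1$. It also shows that $\gamma$ reverses orientation, since $\gamma$ changes circles three times. Thus $\Sigma$ is nonorientable and $c_1,\dots,c_n,\gamma$ is a basis. As $\beta$ preserves orientation, $\beta=\sum a_ic_i$. Intersecting with $c_1$, $c_2$ and $\gamma$ gives
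\[
a_2+a_3=a_1+a_3=a_1+a_2+a_3=0,
\]
so $a_1=a_2=a_3=0$. Intersecting with $c_3,\dots,c_{n-1}$ in turn gives $a_4=\dots=a_n=0$.

If there were a second puncture, an arc joining the two would cross $\beta$ once, and the class of $\beta$ would not be zero. So there is only one, and $\chi(M)=1-m$ by~\eqref{E:euler}. This equals $2-2g$ in case (a) and $2-g$ in case (b).
\end{proof}

\subsection{End of the proof of Theorem~\ref{T:finite}}

Given $S$, take $G$ as in (a) or (b) so that $M=\Sigma\cup\{p\}$ has the genus and orientability class of $S$. By (F1), $S$ is homeomorphic to $M\setminus E$ with $E$ nonempty, compact and totally disconnected. Let $K$ be the copy of $E$ given by Lemma~\ref{L:ends}. Recalling that $w_1=1$, define an injection $\alpha:[0,1)\to M$ by
\[
\alpha(0)=p,\qquad \alpha(x)=\bigl([1,2,1-x],\tfrac12\bigr)\quad\text{for }0<x<1 .
\]
It is continuous, because $\alpha(x)$ leaves every compact subset of $\Sigma$ as $x\to0$. By (F1) and (F2), we may identify $S$ with the open subset $M\setminus\alpha(K)$ of $\Sigma$.

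Along an orbit of $T$, the coordinate $u$ changes only by signs and by the addition of algebraic numbers. The points where $T$ or $T^{-1}$ is undefined have algebraic coordinates. Let $x\in K\setminus\{0\}$. Since $x=x-0$ is transcendental, all iterates of $[1,2,1-x]$ are defined, and they are distinct by Lemma~\ref{L:nofinite}. So both semiorbits of $Y$ through $\alpha(x)$ are dense. This orbit contains no other point $\alpha(y)$ with $y\in K$, for otherwise $x+y$ or $x-y$ would be algebraic.

Therefore deleting $\alpha(K)$ either leaves an orbit of $Y$ untouched or cuts it into two dense pieces. So $Y|_S$ is minimal. It preserves $\theta|_S$, and Lemma~\ref{L:time} gives the required vector field. \qed

\subsection{Proof of Theorem~\ref{T:infinite}}

In the closed nonorientable surface of genus $4$, identify an open disk with $\mathbb C$. Remove the points $0$ and $1/k$, $k\geq1$, and call the result $S$. Cut two copies of $S$ along the slits $\bigl(\frac1{2k},\frac1{2k-1}\bigr)$, $k\geq1$, and glue them crosswise. This gives a connected double cover $\pi:\widetilde S\to S$, with deck involution $\tau$. The surface $\widetilde S$ is nonorientable, since a M\"obius band away from the slits lifts to it. Its genus is infinite. Indeed, a small circle around one slit, drawn in one sheet, crosses exactly once the circle lying over an arc from that slit to the next, and infinitely many such pairs can be chosen disjoint.

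Lift to $\widetilde S$ the vector field and the analytic area form just constructed on $S$. A standard argument shows that the lift is minimal. Let $F$ be the closure of one of its orbits. Since $\pi$ is a closed map, $\pi(F)=S$, that is, $F\cup\tau F=\widetilde S$. By connectedness, the closed invariant set $F\cap\tau F$ is nonempty, so it also projects onto $S$. Being $\tau$-invariant, it is all of $\widetilde S$. Hence $F=\widetilde S$, and Lemma~\ref{L:time} finishes the proof. \qed

\end{document}
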